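\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\bve}{\boldsymbol{\varepsilon}}
\newcommand{\bb}{\mathbf b}
\newcommand{\mm}{\mathbf m}
\newcommand{\T}{\mathcal T}
\newcommand{\Hh}{H^{1/2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[Multi-bubble blow-up for the half-wave equation]{Multi-bubble blow-up for the $L^2$-critical half-wave equation: a short construction and a necessary condition on the phases}
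\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the one-dimensional $L^2$-critical half-wave equation that concentrate a ground state at each of $K$ given points $x_k$, at a common scale $\omega t^2$ and with given asymptotic phases $\theta_k$. The main theorem of Cao, Su and Zhang asserts that they exist for all phases. We show that this is false for $K\ge2$: such a solution exists if and only if $\sum_{l\ne k}\sin(\theta_k-\theta_l)/(x_k-x_l)^2=0$ for every $k$. Equal phases satisfy this condition, so blow-up at arbitrary points does occur. Both implications follow from one system of four scalar equations per bubble, which we derive with a virial operator that is bounded on $L^2$. The proof uses only a first-order profile, and the remainder is controlled by conservation of energy.
\end{abstract}

\maketitle

\section{Introduction and main results}

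\subsection{Introduction}
This paper is about the equation
\begin{equation}\label{eq}
i\partial_tu=Du-|u|^2u,\qquad x\in\R,
\end{equation}
where $D$ is the Fourier multiplier $|\xi|$. Its solutions in $\Hh(\R)$ conserve the mass and the energy,
\[
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|D^{1/2}u|^2-\frac14\int|u|^4 .
\]
The ground state $Q$ is the positive even solution of $DQ+Q=Q^3$. We write
\[
\T_{\lambda,\alpha,\gamma}f(x)=\lambda^{-1/2}e^{i\gamma}f\Big(\frac{x-\alpha}{\lambda}\Big),
\]
and ask when a solution can behave like a sum of bubbles $\T_{\lambda_k,\alpha_k,\gamma_k}Q$ collapsing at distinct points. Since $Q$ decays only like $x^{-2}$, distant bubbles exchange mass. We shall see that this exchange is exactly strong enough to restrict their phases.

\subsection{Existing results}
Frank and Lenzmann \cite{FL} proved uniqueness and nondegeneracy of $Q$. Krieger, Lenzmann and Rapha\"el \cite{KLR} constructed a one-bubble solution of minimal mass with $\lambda\sim t^2$, adapting the energy--virial method of Rapha\"el and Szeftel \cite{RS}. For mass slightly above $M(Q)$, see \cite{KKP1} on Bourgain--Wang solutions and \cite{Park,KKP2} on negative energy.

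Blow-up at several points goes back to Merle \cite{M90} for the Schr\"odinger equation. Regimes driven by the interaction of the bubbles were found by Martel and Rapha\"el \cite{MaR}, and by Zhao \cite{Zhao} for two symmetric bubbles with dispersion $D^s$, $1<s<2$.

For \eqref{eq}, Cao, Su and Zhang \cite[Theorem 1.1]{CSZ} state the following for arbitrary distinct points $x_1,\dots,x_K$, phases $\theta_1,\dots,\theta_K$ and $\omega>0$. There are $t_0<0$ and a solution $u\in C([t_0,0);\Hh)$, blowing up at time $0$, such that as $t\to0^-$
\begin{equation}\label{CSZ}
\begin{gathered}
u(t)-\sum_{k=1}^K\T_{\lambda_k(t),\alpha_k(t),\gamma_k(t)}Q\to0\quad\text{in }L^2,\\
\lambda_k=\omega t^2+O(|t|^{4-2\delta}),\quad \alpha_k=x_k+O(|t|^{3-\delta}),\quad
\gamma_k=\frac1{\omega|t|}+\theta_k+O(|t|^{1-2\delta}),
\end{gathered}
\end{equation}
for every small $\delta>0$. We know of no other proof of this statement.

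\subsection{Main result}
The statement \eqref{CSZ} cannot be proved for all phases, because it is false for most of them. We prove it for every choice of data for which it is true, and disprove it for all others.

\begin{theorem}[Multi-bubble solutions]\label{main}
Let $x_1,\dots,x_K\in\R$ be distinct, let $\theta_1,\dots,\theta_K\in\R$ and $\omega>0$, and put
\[
U(t)=\sum_{k=1}^K\T_{\omega t^2,\;x_k,\;(\omega|t|)^{-1}+\theta_k}Q,\qquad
\sigma_k=\sum_{l\ne k}\frac{\sin(\theta_k-\theta_l)}{(x_k-x_l)^2}.
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] Some solution $u\in C([t_0,0);\Hh)$ of \eqref{eq} blows up at time $0$ and satisfies \eqref{CSZ}.
\item[(b)] Some solution $u\in C([t_0,0);\Hh)$ of \eqref{eq} satisfies $\|u(t)-U(t)\|_{L^2}\to0$ as $t\to0^-$.
\item[(c)] The balance condition $\sigma_1=\dots=\sigma_K=0$ holds.
\end{enumerate}
Under {\rm(c)}, for each $\nu<1$ one can choose $u$ with $\|u(t)-U(t)\|_{L^2}=O(|t|^\nu)$.
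\end{theorem}

Condition (c) holds whenever all differences $\theta_k-\theta_l$ lie in $\pi\mathbb Z$, and for $K=2$ it holds only then. Thus $K=2$, $\theta_1-\theta_2=\pi/2$ is a counterexample to the statement in \cite{CSZ}. Taking equal phases recovers the mass quantization result of that paper.

\begin{corollary}[Mass quantization]
For any distinct $x_1,\dots,x_K$, equation \eqref{eq} has a solution of mass $KM(Q)$ with $|u(t)|^2\rightharpoonup M(Q)\sum_k\delta_{x_k}$ as $t\to0^-$.
\end{corollary}

\begin{remark}
The implication (a)$\Rightarrow$(b) follows from the continuity of $\T_{\lambda,\alpha,\gamma}Q$ in its parameters. For (b)$\Rightarrow$(a), take the parameters of $U$; the $\Hh$ norm blows up because the mass concentrates. So it remains to prove that (b) and (c) are equivalent. The scaling $u\mapsto\omega^{1/2}u(\omega t,\omega x)$ preserves (c), so \emph{we assume $\omega=1$ in all proofs}.
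\end{remark}

\noindent\textbf{(i) The exchange of mass.}
The mass of the $k$th bubble changes at a rate proportional to $\sigma_kt^2$ (Lemma \ref{mass}). Heuristically, a mass defect of size $|t|^3$ changes $\lambda_k$ by a relative amount $|t|$. Since $\dot\gamma_k\approx1/\lambda_k$, the phase then drifts like $\log|t|$. Section \ref{nec} makes this rigorous.

This flux is missed in the proof of \cite[Lemma 4.1]{CSZ}, where the term $I_{2,1}$ is claimed to be $O(|t|^3)$. The linear part of $DQ=-Q+Q^3$ does cancel there. The cubic part, however, contributes a nonzero multiple of
\[
\lambda^{-2}\sin(\theta_1-\theta_k)\int Q^3\Big(\frac{x-x_1}\lambda\Big)Q\Big(\frac{x-x_k}\lambda\Big)dx,
\]
and this integral has size $\lambda^3$. The contribution is therefore of order $\lambda\sim t^2$. Even under (c), the linearized flux enters the parameter equations at leading order, so our construction includes a finite-dimensional shooting argument.

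\medskip
\noindent\textbf{(ii) Comparison with earlier proofs.}
The arguments of \cite{KLR,CSZ} use a profile of order at least three with a velocity parameter, a monotonicity formula for an energy--virial functional of the remainder, and a further estimate in $H^{1/2+}$. In \cite{CSZ} the functional must also be decoupled between the bubbles. We need none of these steps.

We cut off the solution itself, so that each piece solves a one-bubble equation with a small force. We then replace the generator of dilations by a \emph{bounded} operator that agrees with it on four functions. The virial computation becomes a short identity in $L^2$, and conservation of energy bounds the remainder. All commutator bounds are elementary kernel estimates.

Several ideas are borrowed. The profile $Q+ibS$ comes from \cite{KLR}, and the use of localized mass and momentum from \cite{CSZ}. Combining conservation laws with a virial inequality for $b$ is due to Merle and Rapha\"el \cite{MR}. Our monotone quantity plays the role of the functional of \cite{RS,KLR}, and the space-time bound in Section \ref{nec} is in the spirit of the uniqueness proof in \cite{RS}. Regularized virial arguments appear in \cite{KMM}. The compactness argument follows \cite{M90,CSZ}, and the shooting argument follows \cite{CMM}. From the literature we use only the Cauchy theory and the properties of $Q$ stated in the appendices.

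\medskip
\noindent\textbf{Organization of paper.}
Section \ref{geo} decomposes the solution, and Section \ref{loc} treats the localized conservation laws. Section \ref{vir} constructs the virial operator and derives the reduced system. Sections \ref{boot} and \ref{exi} prove (c)$\Rightarrow$(b), and Section \ref{nec} proves the converse.

\medskip
\noindent\textbf{Notations.}
We write $\ip fg=\operatorname{Re}\int f\bar g$, $\|f\|=\|f\|_{L^2}$, $\Lambda f=\frac12f+yf'$, $E'(f)=Df-|f|^2f$ and $P(f)=\ip{if'}{f}$. A dot denotes $d/dt$. A function of $\xi$ is identified with the corresponding Fourier multiplier. We often use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^q}\lesssim\|f\|^{2/q}\|D^{1/2}f\|^{1-2/q},\qquad 2\le q<\infty .
\end{equation}

\section{Geometrical decomposition and modulation equations}\label{geo}

\subsection{The blow-up profile}
The linearized operator $Lf=Df+f-Q^2(2f+\bar f)$ acts as $L_+=D+1-3Q^2$ on real parts and as $L_-=D+1-Q^2$ on imaginary parts. We have
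\begin{equation}\label{expand}
E'(Q+h)+Q+h=Lh-\mathcal N(h),\qquad \mathcal N(h)=Q(2|h|^2+h^2)+|h|^2h .
\end{equation}
By Appendix \ref{appB}, there is a real even function $S$ with
\[
L_-S=\Lambda Q,\qquad \ip SQ=0,\qquad e_1:=\tfrac12\ip S{\Lambda Q}>0 ,
\]
and $L_+\Lambda Q=-Q$. Both $g=Q$ and $g=S$ satisfy $|g|+|yg'|\lesssim(1+y^2)^{-1}$ and belong to
\[
\mathcal X=\{g:\ (y\partial)^jg\in H^n\text{ for all }j,n\ge0\}.
\]
With $\Scal(f)=\ip fQ^2+\ip fS^2+\ip f{Q'}^2+\ip f{iQ}^2$, we also have
\begin{equation}\label{coer}
\ip{Lf}f\ge c\|f\|_{\Hh}^2-c^{-1}\Scal(f).
\end{equation}

\subsection{Localization functions}
Fix a small $d>0$ and smooth functions $\chi_k\ge0$ such that $\sum_k\chi_k^2=1$, $\chi_k'\in C_c^\infty$, and $\chi_k=1$ on $[x_k-2d,x_k+2d]$. Let $N_k=[x_k-d,x_k+d]$ and $N=\bigcup_kN_k$, and define
\[
\|f\|_Y=\|f\|_{L^1(N)}+\|f\|_{L^2(N^c)},\qquad \|F\|_*=\|F\|+\|F\|_{L^\infty(N)} .
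\]
Then $\|f\|_Y\lesssim\|f\|$ and $|\ip Ff|\le\|F\|_*\|f\|_Y$. For $\psi=\chi_k$ or $\chi_k^2$,
\begin{equation}\label{Y}
\|[D,\psi]f\|_*\lesssim\|f\|_Y .
\end{equation}
Indeed, $[D,\psi]$ is bounded on $L^2$ by \eqref{A1}, and its kernel is $(\psi(x)-\psi(y))/(\pi(x-y)^2)$. If $x$ or $y$ lies in $N$, the kernel vanishes for $|x-y|<d$, and so it is $O((1+|x-y|)^{-2})$. Splitting $f=1_Nf+1_{N^c}f$ gives \eqref{Y}.

For a solution $u$ of \eqref{eq}, put $u_k=\chi_ku$. Then $u=\sum_k\chi_ku_k$ and
\begin{equation}\label{uk}
i\partial_tu_k=E'(u_k)+F_k,\qquad F_k=-[D,\chi_k]u-(\chi_k-\chi_k^3)|u|^2u .
\end{equation}

\subsection{Geometrical decomposition}
Suppose that $u_k$ is close in $L^2$ to some $\T_{\lambda,\alpha,\gamma}Q$. The matrix pairing $(\Lambda Q,Q',iQ)$ with $(S,Q',iQ)$ is diagonal and invertible. By the implicit function theorem there are unique nearby parameters $(\lambda_k,\alpha_k,\gamma_k)$ such that, with $\T_k=\T_{\lambda_k,\alpha_k,\gamma_k}$,
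\[
u_k=\T_kw_k,\qquad w_k=Q+h_k,\qquad \ip{h_k}S=\ip{h_k}{Q'}=\ip{h_k}{iQ}=0 .
\]
The parameters are $C^1$ functions of $u_k\in L^2$. They are also $C^1$ in time, because $u_k\in C^1_tH^{-1/2}$ and the test functions lie in $\mathcal X$. Define $b_k$, $\ve_k$, $m_k$ and $r_k$ by
\[
h_k=ib_kS+\ve_k,\qquad \ip{\ve_k}{i\Lambda Q}=0,\qquad m_k=M(u_k)-M(Q),\qquad r_k=\lambda_k^{1/2}.
\]
Since $\ve_k$ satisfies the same three orthogonality conditions as $h_k$,
\begin{equation}\label{scal}
\Scal(\ve_k)=\ip{h_k}Q^2,\qquad 2\ip{h_k}Q=m_k-\|h_k\|^2 .
\end{equation}
Bold letters denote sums over the bubbles: $\bb=\sum|b_k|$, $\mm=\sum|m_k|$, and $\|\bve\|=\sum\|\ve_k\|$ in any norm. We also put
\[
\eta_k=\|\ve_k\|+t^2,\qquad \eta=\sum_k\eta_k .
\]

We work on a time interval contained in $[t_0,0)$, under some of the following assumptions for all $k$:
\begin{gather}
\tfrac12\le\lambda_k/t^2\le2,\qquad|\alpha_k-x_k|\le t^2,\qquad \bb+\|\bve\|\le\delta_0;\tag{H1}\label{H1}\\
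\bb+\|\bve\|_{\Hh}\le C_0|t|;\tag{H2}\label{H2}\\
\mm\le C_0t^2,\qquad|P(u_k)|\le C_0 .\tag{H3}\label{H3}
\end{gather}
Here $\delta_0$ is a small fixed constant. Implicit constants depend only on the points $x_k$, and on $C_0$ when \eqref{H2} or \eqref{H3} is assumed. We take $|t_0|$ small in terms of these.

Assume \eqref{H1}. For $g\in\{Q,S,\Lambda Q\}$ we have $\|\T_kg\|_Y\lesssim|t|$, and $|\T_kg(x)|\lesssim|t|^3|x-x_k|^{-2}$ outside $N_k$. Together with \eqref{GN}, this gives
\begin{equation}\label{away}
\|u\|_Y\lesssim|t|+\|\bve\|,\qquad
\|u\|_{L^q(N^c)}\lesssim|t|^3+\|\bve\|^{2/q}\big(|t|^{-1}\|\bve\|_{\Hh}\big)^{1-2/q}.
\end{equation}
If \eqref{H2} also holds, then \eqref{Y} and \eqref{away} with $q=6$ give $\|F_k\|_*\lesssim|t|$. Hence the rescaled force $f_k=\lambda_k\T_k^{-1}F_k$ satisfies
\begin{equation}\label{force}
\|f_k\|\lesssim|t|^3,\qquad|\ip{f_k}{\Lambda Q}|\lesssim t^4 .
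\end{equation}

\subsection{Modulation equations}
Dropping the index $k$, we rewrite \eqref{uk} as
\begin{equation}\label{weq}
\lambda\partial_tw=\dot\lambda\Lambda w+\dot\alpha w'-i\lambda\dot\gamma w-iE'(w)-if .
\end{equation}

\begin{proposition}\label{mod}
Under \eqref{H1} and \eqref{H2},
\[
|\dot\lambda_k+b_k|\lesssim|t|\eta_k,\qquad|\dot\alpha_k|+|\lambda_k\dot\gamma_k-1|\lesssim\eta_k .
\]
\end{proposition}

\begin{proof}
Insert \eqref{expand} and $Lh=ib\Lambda Q+L\ve$ into \eqref{weq}:
\[
\lambda\partial_tw=(\dot\lambda+b)\Lambda w+\dot\alpha w'-i(\lambda\dot\gamma-1)w+\big[-b\Lambda h-iL\ve+i\mathcal N(h)-if\big].
\]
Pair this with $S$, $Q'$ and $iQ$. The left side vanishes. The matrix acting on $(\dot\lambda+b,\dot\alpha,\lambda\dot\gamma-1)$ is an invertible diagonal matrix plus $O(|t|)$, and the bracket contributes $O(\eta_k)$. So all three quantities are $O(\eta_k)$.

In the pairing with $S$, the bracket contributes only $O(|t|\eta_k)$. Indeed, $\ip{iL\ve}S=-\ip{\ve}{i\Lambda Q}=0$ and $\ip{\Lambda h}S=-\ip\ve{\Lambda S}$. The quadratic part of $\operatorname{Im}\mathcal N(h)$ is $2Q\operatorname{Re}\ve\operatorname{Im}h$, and the cubic part and $f$ contribute $O(|t|^3)$. This gives the bound on $\dot\lambda+b$.
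\end{proof}

\section{Localized mass, energy and momentum}\label{loc}

\begin{lemma}[Localized mass]\label{mass}
Let $\kappa=\frac2\pi(\int Q)^2$. Under \eqref{H1}, we have $\sum_k\dot m_k=0$ and
\[
\dot m_k=\kappa\sum_{l\ne k}\frac{r_kr_l\sin(\gamma_k-\gamma_l)}{(x_k-x_l)^2}+O\big(|t|\|\bve\|+\|\bve\|^2+t^2\bb+|t|^3\big).
\]
If \eqref{H2} also holds, the error is $O(|t|\eta)$.
\end{lemma}

\begin{proof}
The first claim is conservation of $M(u)=\sum_kM(u_k)$. With $\psi=\chi_k^2$, equation \eqref{eq} gives $\dot m_k=\ip{i[D,\psi]u}u$. Let $v=\sum_l1_{N_l}\T_lQ$. Then $\|v\|_Y\lesssim|t|$ and $\|u-v\|_Y\lesssim\|\bve\|+|t|\bb+|t|^3$. By \eqref{Y}, up to the stated error $\dot m_k$ equals
\[
\ip{i[D,\psi]v}v=-\frac1\pi\operatorname{Im}\iint\frac{\psi(x)-\psi(y)}{(x-y)^2}\,\overline{v(x)}\,v(y)\,dx\,dy .
\]
Only the sets $N_k\times N_l$ and $N_l\times N_k$ with $l\ne k$ contribute. On them the kernel is $\pm(x-y)^{-2}$, which is smooth. Moreover
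\[
\int_{N_l}v=r_le^{i\gamma_l}\int Q+O(|t|^3),\qquad \int_{N_l}|x-x_l|\,|v|\lesssim t^2 .
\]
Freezing the kernel at the points $x_k,x_l$ therefore costs $O(|t|^3)$ and gives the formula.
\end{proof}

\begin{lemma}[Energy]\label{energy}
Under \eqref{H1}, the quantity $\mathcal E=E(u)-\sum_k\lambda_k^{-1}(e_1b_k^2-\frac12m_k)$ satisfies
\[
c\|\bve\|_{\Hh}^2-C(t^4+\bb^4+\mm^2)\le t^2\mathcal E\le C\big(\|\bve\|_{\Hh}^2+t^4+\bb^4\big).
\]
\end{lemma}

\begin{proof}
Since $\sum_k\chi_k^2=1$, estimates \eqref{Y} and \eqref{away} give
\begin{align*}
\sum_kE(u_k)-E(u)&=\frac12\sum_k\ip{[D,\chi_k]u}{\chi_ku}+\frac14\int_{N^c}\Big(1-\sum_k\chi_k^4\Big)|u|^4\\
&=O\big(t^2+\|\bve\|^2+t^{-2}\|\bve\|^2\|\bve\|_{\Hh}^2\big).
\end{align*}
For each bubble, $\lambda E(u_k)=E(w)$. Using $E(Q)=0$ and $\ip\ve{i\Lambda Q}=0$, we find
\begin{align*}
E(w)+\frac m2&=\frac12\ip{Lh}h-\int\Big(Q|h|^2\operatorname{Re}\ve+\frac14|h|^4\Big)\\
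&=e_1b^2+\frac12\ip{L\ve}\ve+O\big(b^4+b^2\|\ve\|+\|\ve\|\|\ve\|_{\Hh}^2\big).
\end{align*}
By \eqref{scal}, $\Scal(\ve)\lesssim m^2+b^4+\|\ve\|^4$. The lemma follows from \eqref{coer} and Young's inequality. Only the $L^2$ norm of $\ve$ had to be small.
\end{proof}

\begin{lemma}[Localized momentum]\label{mom}
Under \eqref{H1} and \eqref{H2}, $|P(u_k(t))-P(u_k(t'))|\lesssim|t-t'|$.
\end{lemma}

\begin{proof}
Let $\psi=\chi_k^2$ and $G=\psi\partial+\frac12\psi'$, so that $P(u_k)=\ip{iGu}u$. For a solution in $H^2$, \eqref{A2} with $\mu(\xi)=\xi$ gives
\[
\frac d{dt}P(u_k)=-\ip{[D,G]u}u+\frac12\int\psi'|u|^4=-\ip{Du}{\psi'u}+\frac12\int\psi'|u|^4+O(\|u\|^2).
\]
Choose $\tilde\chi\in C_c^\infty(N^c)$ equal to $1$ on the support of $\psi'$. Since $[D,\tilde\chi]$ is bounded on $L^2$,
\[
|P(u_k(t))-P(u_k(t'))|\lesssim\Big|\int_t^{t'}\big(\|u\|^2+\|\tilde\chi u\|_{\Hh}^2+\|\tilde\chi u\|_{\Hh}^4\big)ds\Big|.
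\]
By Lemma \ref{stab}(ii), this inequality extends to solutions in $\Hh$. The integrand is bounded, because $\|\tilde\chi\T_l(Q+ib_lS)\|_{H^1}\lesssim1$ and $\|\T_l\ve_l\|_{\Hh}\lesssim|t|^{-1}\|\ve_l\|_{\Hh}\lesssim1$.
\end{proof}

\section{A bounded virial functional: coercivity and monotonicity}\label{vir}

\subsection{Coercivity}
For an operator $A$, define the quadratic form
\[
\mathfrak H_A(f)=\|f\|^2+\ip{[L,A]f}f-2\ip{\Lambda Q}{Q(2|f|^2+f^2)}.
\]
Since $[D,\Lambda]=D$, $[\Lambda,Q^2]=y(Q^2)'$ and $2Q\Lambda Q=Q^2+y(Q^2)'$, we have $\mathfrak H_\Lambda(f)=\ip{Lf}f$. The next result says that positivity survives when $\Lambda$ is replaced by a suitable bounded operator.

\begin{proposition}\label{op}
There is a bounded, complex-linear, skew-adjoint operator $A$ on $L^2$, commuting with complex conjugation, such that:
\begin{enumerate}
\item[(i)] $[D,A]$, $[\Lambda,A]$ and $[\partial,A]$ are bounded on $L^2$;
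\item[(ii)] $Ag=\Lambda g$ for $g\in\{Q,Q',\Lambda Q,S\}$;
\item[(iii)] $\mathfrak H_A(f)\ge c\|f\|^2-c^{-1}\Scal(f)$ for some $c>0$ and all $f\in L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: truncation in space and frequency.} Let
\[
\varphi_n(y)=n\arctan\frac yn,\qquad\mu_n(\xi)=n^2\arctan\frac\xi{n^2},\qquad A_n=\frac i2(\varphi_n\mu_n+\mu_n\varphi_n).
\]
This operator is bounded and skew-adjoint, and it commutes with conjugation. It satisfies (i), by \eqref{A1} and the boundedness of $\varphi_n'$, $y\varphi_n'$ and $\xi\mu_n'$.

We claim that $A_ng\to\Lambda g$ in $H^1$ for $g\in\mathcal X$. With $\rho(s)=s^{-1}\arctan s$,
\[
2A_ng=\rho(y/n)\,y\,\rho(\xi/n^2)g'+\rho(\xi/n^2)\big(\varphi_n'g+\rho(y/n)\,yg'\big).
\]
The operators $\rho(y/n)$, $\varphi_n'$ and $\rho(\xi/n^2)$ tend strongly to the identity on $H^1$, and $[y,\rho(\xi/n^2)]=O(n^{-2})$. This proves the claim.

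\emph{Step 2: a finite-rank correction.} Let $\Pi$ be the orthogonal projection onto the complex span of the four functions in (ii). Put $R_n=(\Lambda-A_n)\Pi$ and
\[
\tilde A_n=A_n+R_n-R_n^*-\Pi R_n .
\]
Then $\tilde A_n$ is skew-adjoint, commutes with conjugation, and satisfies (ii). The correction is a finite sum of rank-one operators, built from functions that lie in $H^1$ and in the domain of $\Lambda$. So (i) still holds. By Step 1, $[L,\tilde A_n-A_n]\to0$ in operator norm.

\emph{Step 3: positivity.} Let $\zeta_n=(\varphi_n')^{1/2}=(1+y^2/n^2)^{-1/2}$. In the norm of Appendix \ref{appA}, $\|\varphi_n''\|_W$ and $\|\zeta_n'\|_W$ are $O(1/n)$. Hence \eqref{A2} and \eqref{A1} give
\[
\ip{[D,A_n]f}f=\ip{|\mu_n|\zeta_nf}{\zeta_nf}+O(1/n)\|f\|^2 .
\]
Also $[i\mu_n,Q^2]=(Q^2)'\mu_n'+O(n^{-2})$ by \eqref{A1}, while $|\varphi_n|\lesssim n$. Therefore
\begin{equation}\label{Hn}
\begin{aligned}
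\mathfrak H_{\tilde A_n}(f)={}&(1+o(1))\|f\|^2+\ip{|\mu_n|\zeta_nf}{\zeta_nf}\\
&+\ip{\mu_n'(2f+\bar f)}{\varphi_n(Q^2)'f}-\ip{2f+\bar f}{(Q^2+y(Q^2)')f},
\end{aligned}
\end{equation}
with $o(1)$ uniform in $f$. The second line is $O(\|f\|^2)$, uniformly in $n$.

Suppose that no $\tilde A_n$ satisfies (iii). Then there are $f_n$ with $\|f_n\|=1$ and
\[
\mathfrak H_{\tilde A_n}(f_n)+n\Scal(f_n)\le1/n .
\]
By \eqref{Hn}, $\Scal(f_n)\to0$ and $\ip{|\mu_n|\zeta_nf_n}{\zeta_nf_n}$ is bounded. Pass to a subsequence with $f_n\rightharpoonup f$ in $L^2$. Then $\|f\|\le1$ and $\Scal(f)=0$.

Since $\mu_n$ is increasing and $\mu_n(\xi)\to\xi$, the high-frequency tails of $\zeta_nf_n$ are uniformly small. So $\zeta_nf_n\to f$, and hence $f_n\to f$, strongly in $L^2_{\rm loc}$. As $Q^2$ and $y(Q^2)'$ vanish at infinity, the second line of \eqref{Hn} tends to $-\ip{2f+\bar f}{Q^2f}$. Weak lower semicontinuity now gives $f\in\Hh$ and
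\[
1+\|D^{1/2}f\|^2-\ip{2f+\bar f}{Q^2f}\le0 .
\]
Thus $f\ne0$ and $\ip{Lf}f\le0$, which contradicts \eqref{coer}.
\end{proof}

\subsection{Monotonicity and the reduced system}
Fix such an $A$, write $\mathfrak H=\mathfrak H_A$, and define
\[
B_k=\frac1{4e_1}\ip{iAw_k}{w_k},\qquad p_k=\frac{B_k}{2r_k}.
\]
Since $AQ=\Lambda Q$ and $\ip{iAg}g=0$ for real $g$,
\begin{equation}\label{Bb}
B_k=b_k+O\big(|b_k|\|\ve_k\|+\|\ve_k\|^2\big).
\end{equation}

\begin{proposition}[Reduced system]\label{red}
Under \eqref{H1}--\eqref{H3},
\begin{equation}\label{sys}
\dot\gamma_k=r_k^{-2}+O(\eta_k/t^2),\qquad\dot r_k=-p_k+O(\eta_k),\qquad8e_1r_k^3\,\dot p_k=m_k-\mathfrak D_k,
\end{equation}
where
\begin{equation}\label{Dk}
c\|\ve_k\|^2-Ct^4\le\mathfrak D_k\le C\eta_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
The first two equations follow from Proposition \ref{mod} and \eqref{Bb}. For the third we drop the index $k$, except in $\eta_k$ and $u_k$. Equation \eqref{weq} gives
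\begin{equation}\label{dB}
4e_1\lambda\dot B=-2\ip{Aw}{E'(w)}-2\ip{Aw}f+\dot\lambda\ip{i[A,\Lambda]w}w+\dot\alpha\ip{i[A,\partial]w}w .
\end{equation}
This is valid for solutions in $\Hh$. Indeed, by (i) the operator $A$ is bounded on $H^{\pm1/2}$, and $\T_kA\T_k^{-1}$ is strongly $C^1$ in the parameters on $L^2$.

The last three terms of \eqref{dB} are $O(t^2\eta_k)$, for the following reasons.
\begin{itemize}
\item By \eqref{force}, $\ip{Aw}f=\ip{\Lambda Q}f+\ip{Ah}f=O(t^4)$.
\item The operator $[A,\Lambda]$ is skew-adjoint, preserves real functions, and kills $Q$ by (ii). So $\ip{i[A,\Lambda]w}w=O(|b|\|\ve\|+\|\ve\|^2)$, while $\dot\lambda=O(|t|)$.
\item By (ii), $[A,\partial]Q=-Q'$. Hence $\ip{i[A,\partial]w}w=-2\ip{iQ'}h+O(t^2)=-P(w)+O(t^2)$. Here $P(w)=\lambda P(u_k)=O(t^2)$ and $\dot\alpha=O(\eta_k)$.
\end{itemize}

For the main term, use $\ip{Aw}w=0$, \eqref{expand}, and $2\ip{\Lambda Q}{Lh}=-2\ip Qh=\|h\|^2-m$. This gives the exact identity
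\begin{align*}
2\ip{Aw}{E'(w)}&=2\ip{\Lambda Q+Ah}{Lh-\mathcal N(h)}\\
&=-m+\mathfrak H(h)-2\ip{\Lambda Q}{|h|^2h}-2\ip{Ah}{\mathcal N(h)} .
\end{align*}
If $h=ibS$, the last two terms are $O(b^4)$, because the terms of order $b^3$ pair a real function with an imaginary one. Adding $\ve$ changes them by $O(t^2\|\ve\|)$, by \eqref{GN} and \eqref{H2}.

The form $\mathfrak H$ does not couple real and imaginary parts. On imaginary parts it is given by the symmetric operator $1+[L_-,A]-2Q\Lambda Q$. By (ii), $[L_-,A]S=[L_-,\Lambda]S$, so this operator maps $S$ to $L_-S=\Lambda Q$. As $\ip\ve{i\Lambda Q}=0$, we get $\mathfrak H(h)=2e_1b^2+\mathfrak H(\ve)$. Altogether,
\[
4e_1\lambda\dot B=m-2e_1b^2-\mathfrak H(\ve)+O(t^2\eta_k).
\]

Finally, $2r^3\dot p=\lambda\dot B-\frac12B\dot\lambda=\lambda\dot B+\frac12b^2+O(t^2\eta_k)$. This is the third equation, with $\mathfrak D_k=\mathfrak H(\ve)+O(t^2\eta_k)$. By \eqref{scal}, \eqref{H2} and \eqref{H3}, $\Scal(\ve)\lesssim t^4$. So \eqref{Dk} follows from (iii), the boundedness of $\mathfrak H$ on $L^2$, and Young's inequality.
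\end{proof}

\section{Bootstrap estimates}\label{boot}

In this section and the next we assume the balance condition (c). We measure the deviation from the expected behaviour by $z=(z_1,\dots,z_K)\in\R^{4K}$, where
\[
z_k=(z_k^1,z_k^2,z_k^3,z_k^4)=\Big(\gamma_k-\frac1{|t|}-\theta_k,\ \frac{r_k-|t|}{t^2},\ \frac{p_k-1}{|t|},\ \frac{m_k}{|t|^3}\Big).
\]
Define a constant matrix $\mathcal M$ by
\[
(\mathcal Mz)_k=\Big(2z_k^2,\ \ z_k^3-2z_k^2,\ \ -\frac{z_k^4}{8e_1}-z_k^3,\ \ -\kappa\sum_{l\ne k}\frac{\cos(\theta_k-\theta_l)}{(x_k-x_l)^2}(z_k^1-z_l^1)-3z_k^4\Big),
\]
where superscripts on $z_k$ are indices. Fix $\nu\in(\frac12,1)$, as close to $1$ as we wish, that is not the real part of an eigenvalue of $\mathcal M$. Split $\R^{4K}=V_+\oplus V_-$ into invariant subspaces, with inner products such that
\[
\pm\,(\mathcal M-\nu)v\cdot v\ge c|v|^2\qquad\text{for }v\in V_\pm .
\]
Write $|t|^{-\nu}z=Z_++Z_-$ accordingly.

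\medskip
\noindent\textbf{Final data.}
Let $T\in(t_0,0)$ and $a\in V_+$ with $|a|\le2$. Let $(\gamma_k^0,r_k^0,p_k^0,m_k^0)$ be the values that correspond to $z=|T|^\nu a$ at time $T$. Put $b_k^0=2r_k^0p_k^0$, and choose $\beta_k=1+O(T^2)$ so that
\[
M(\beta_kQ+ib_k^0S)=M(Q)+m_k^0 .
\]
Fix an even $\vartheta\in C_c^\infty(-2d,2d)$ equal to $1$ on $[-d,d]$. Let $u$ be the solution with
\begin{equation}\label{data}
u(T)=\sum_k\vartheta(\cdot-x_k)\,\T_{(r_k^0)^2,\,x_k,\,\gamma_k^0}\big(\beta_kQ+ib_k^0S\big).
\end{equation}
The function $(\beta_k-1)Q+ib_k^0S$ satisfies the three orthogonality conditions. In the rescaled variable, the cut-off changes the profile by $O(|T|^3)$ in $H^1$ and its mass by $O(T^6)$. So $\lambda_k/(r_k^0)^2-1$, $\gamma_k-\gamma_k^0$ and $b_k-b_k^0$ are $O(|T|^3)$ at time $T$. Using \eqref{Bb} and the evenness of $u_k(T)$ about $x_k$, we obtain at time $T$
\begin{equation}\label{init}
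|Z_+-a|+|Z_-|\lesssim|T|^{1-\nu},\qquad\|\bve\|_{\Hh}\lesssim T^2,\qquad\alpha_k=x_k,\qquad P(u_k)=0 .
\end{equation}

\begin{proposition}[Bootstrap estimates]\label{bs}
There is $t_0<0$, independent of $T$ and $a$, with the following property. Suppose that $u$ is decomposed on $[T_*,T]\subset[t_0,0)$ and satisfies there
\begin{equation}\label{hyp}
|Z_\pm|\le3,\qquad\|\bve\|_{\Hh}\le|t|,\qquad|\alpha_k-x_k|\le t^2 .
\end{equation}
Then on $[T_*,T]$, with constants independent of $T$, $a$ and $t_0$,
\begin{equation}\label{better}
\|\bve\|_{\Hh}\lesssim t^2,\qquad|\alpha_k-x_k|\lesssim|t|^3,\qquad
\pm\frac d{dt}|Z_\pm|<0\ \text{ whenever }|Z_\pm|\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{hyp}, \eqref{Bb}, \eqref{init} and Lemma \ref{mom}, assumptions \eqref{H1}--\eqref{H3} hold with a fixed $C_0$. Moreover $p_k\sim1$, $\mm\lesssim|t|^3$ and $\lambda_k^{-1}-t^{-2}=O(|t|^{-1})$. Lemma \ref{mass} gives $\dot m_k=O(t^2)$.

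\emph{(i) The remainder.} Let
\[
J=\sum_k\Big(4e_1p_k^2-\frac{m_k}{2\lambda_k}\Big).
\]
By \eqref{Bb}, $\mathcal E=E(u)-J+O(\eta)$. So Lemma \ref{energy} and Young's inequality give
\begin{equation}\label{EJ}
c\|\bve\|_{\Hh}^2-Ct^4\le t^2(E(u)-J)\le C\big(\|\bve\|_{\Hh}^2+t^4\big).
\end{equation}
Using \eqref{sys}, \eqref{Dk} and $\sum_k\dot m_k=0$, we compute
\[
\dot J=\sum_k\Big(-\frac{p_k\mathfrak D_k}{r_k^3}+\frac{m_k(p_k+\dot r_k)}{r_k^3}-\frac{\dot m_k}2\Big(\frac1{\lambda_k}-\frac1{t^2}\Big)\Big)\le C|t| .
\]
Now $E(u)$ is constant, and $E(u)-J(T)\le CT^2$ by \eqref{init} and \eqref{EJ}. Integrating from $t$ to $T$ gives $E(u)-J(t)\le Ct^2$. By \eqref{EJ} again, $\|\bve\|_{\Hh}\lesssim t^2$.

\emph{(ii) The parameters.} We now know $\eta\lesssim t^2$. Proposition \ref{mod} gives $|\dot\alpha_k|\lesssim t^2$, and hence the bound on $\alpha_k$. In Lemma \ref{mass}, write $\gamma_k-\gamma_l=\theta_k-\theta_l+z_k^1-z_l^1$ and expand the sine. The constant term is $\sigma_k=0$, and the quadratic error is $O(|z|^2)=O(|t|)$. Together with \eqref{sys}, this yields
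\[
t\dot z=\mathcal Mz+O(|t|),\qquad\text{so}\qquad t\dot Z_\pm=(\mathcal M-\nu)Z_\pm+O(|t|^{1-\nu}).
\]
Taking the inner product with $Z_\pm$ and recalling that $t<0$ proves the last claim.
\end{proof}

\section{Existence of multi-bubble solutions}\label{exi}

\begin{proposition}[Uniform estimates]\label{unif}
For every $T\in(t_0,0)$ there is $a$ such that the solution with data \eqref{data} exists on $[t_0,T]$ and satisfies \eqref{hyp} there.
\end{proposition}

\begin{proof}
We follow the solution backward from $T$, where the bounds \eqref{hyp} are strict by \eqref{init}. While they hold, the solution is bounded in $\Hh$ and each $u_k$ stays near a bubble, so the solution and its decomposition continue. By \eqref{better}, $|Z_-|\le1$, and the last two bounds in \eqref{hyp} stay strict. Thus \eqref{hyp} can fail only after $|Z_+|$ has reached $3$. If $V_+=\{0\}$, we are done.

Otherwise, suppose that \eqref{hyp} fails on $[t_0,T]$ for every $a$. Let $t_a\in(t_0,T]$ be the largest time at which $|Z_+|\ge1$. By \eqref{better}, $|Z_+|>1$ at times slightly earlier than $t_a$. Continuity of the flow in $H^1$ then shows that $t_a$ is continuous in $a$. So
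\[
a\longmapsto-2Z_+(t_a)/|Z_+(t_a)|
\]
maps the ball $|a|\le2$ continuously to its boundary. By Brouwer's theorem it has a fixed point $a$, and $|a|=2$. For this $a$, \eqref{init} gives $t_a=T$ and $Z_+(T)\cdot a>0$. So the image of $a$ has negative inner product with $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(c)$\Rightarrow$(b)}]
Let $T_n\uparrow0$, and let $u^n$ be the solutions given by Proposition \ref{unif}. By \eqref{hyp} and \eqref{better}, their parameters satisfy
\begin{equation}\label{rates}
\lambda_k=t^2+O(|t|^{3+\nu}),\qquad\alpha_k=x_k+O(|t|^3),\qquad\gamma_k=|t|^{-1}+\theta_k+O(|t|^\nu).
\end{equation}
Since $u^n=\sum_k\chi_k\T_k(Q+h_k)$ with $\|h_k\|_{\Hh}\lesssim|t|$, we get, uniformly in $n$,
\begin{equation}\label{un}
\|u^n(t)-U(t)\|\lesssim|t|^\nu,\qquad\|u^n(t)\|_{\Hh}\lesssim|t|^{-1},\qquad t_0\le t\le T_n .
\end{equation}

Let $\psi\ge0$ be smooth, with $\psi=0$ on $[-1,1]$ and $\psi=1$ outside $[-2,2]$. By \eqref{A1}, the time derivative of $\int\psi(x/R)|u^n|^2$ is $O(1/R)$. For large $R$ this integral vanishes at $T_n$, so it is $O(1/R)$ at $t_0$. Hence a subsequence of $u^n(t_0)$ converges in $L^2$ to some $u_0\in\Hh$.

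Let $u$ be the maximal solution with $u(t_0)=u_0$. By Lemma \ref{stab}(i), $u^n(t)\to u(t)$ in $L^2$ for every $t\in[t_0,0)$ in the lifespan of $u$. So $u$ satisfies \eqref{un} at those times. The second bound in \eqref{un} shows that $u$ exists on $[t_0,0)$. The first gives (b), with the rate $|t|^\nu$.
\end{proof}

The modulation parameters are continuous functions of $u(t)\in L^2$. Therefore those of the limit $u$ also satisfy \eqref{rates}, which for $\nu\ge1-2\delta$ implies the rates in \eqref{CSZ}.

\section{Necessity of the balance condition}\label{nec}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(b)$\Rightarrow$(c)}]
Let $u$ be as in (b). Constants may now depend on $u$, and we move $t_0$ toward $0$ when needed. Each $u_k$ can be decomposed for small $|t|$, and as $t\to0^-$,
\begin{equation}\label{soft}
\frac{r_k}{|t|}\to1,\qquad\frac{\alpha_k-x_k}{t^2}\to0,\qquad\gamma_k-\frac1{|t|}\to\theta_k,\qquad\bb+\mm+\|\bve\|\to0 .
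\end{equation}
In particular \eqref{H1} holds.

\emph{Step 1: a priori bounds.} Lemma \ref{energy} and conservation of energy give
\[
\bb^2+\|\bve\|_{\Hh}^2\lesssim t^2+\mm .
\]
Lemma \ref{mass} then gives $|\dot m_k|\lesssim t^2+\mm$. Since $\mm\to0$, Gronwall's inequality yields $\mm\lesssim|t|^3$. So \eqref{H2} holds, and \eqref{H3} follows from Lemma \ref{mom}. Proposition \ref{red} therefore applies.

\emph{Step 2: a space-time bound.} By \eqref{Bb}, $p_k$ is bounded, and so is $m_k/r_k^3$. Integrating the equation for $p_k$ and using the lower bound in \eqref{Dk}, we obtain
\begin{equation}\label{st}
\int_{t_0}^0\frac{\eta^2}{|t|^3}\,dt<\infty,\qquad\text{and hence}\qquad\int_t^0\eta\,ds=o(t^2)
\end{equation}
by the Cauchy--Schwarz inequality. Now \eqref{Dk} shows that $\dot p_k$ is integrable, so $p_k$ has a limit at $0$. The equation for $r_k$ gives
\begin{equation}\label{rint}
r_k(t)=\int_t^0p_k\,ds+o(t^2).
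\end{equation}
By \eqref{soft}, the limit of $p_k$ is $1$. Integrating Lemma \ref{mass} with the help of \eqref{soft} and \eqref{st}, we also get
\[
m_k(t)=-\frac\kappa3\,\sigma_k|t|^3+o(|t|^3).
\]

\emph{Step 3: divergence of a phase.} Suppose that (c) fails. Since $\sum_k\sigma_k=0$, some $\sigma_k$ is positive. For this $k$ we have $m_k\le-c|t|^3$, while $\mathfrak D_k\ge-Ct^4$. So \eqref{sys} gives $\dot p_k\le-c$ for small $|t|$, with a new $c>0$. Thus $p_k\ge1+c|t|$, and by \eqref{rint}, $r_k\ge|t|+\frac c4t^2$. The equation for $\gamma_k$ now gives, for some $c'>0$,
\[
\frac d{dt}\Big(\gamma_k-\frac1{|t|}\Big)=\frac1{r_k^2}-\frac1{t^2}+O\Big(\frac\eta{t^2}\Big)\le-\frac{2c'}{|t|}+C\frac\eta{t^2}\le-\frac{c'}{|t|}+C'\frac{\eta^2}{|t|^3}.
\]
By \eqref{st}, $\gamma_k-|t|^{-1}\to-\infty$ as $t\to0^-$. This contradicts \eqref{soft}, and Theorem \ref{main} is proved.
\end{proof}

\appendix

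\section{Commutators and the Cauchy problem}\label{appA}

Normalize $\hat\varphi(\xi)=\frac1{2\pi}\int e^{-iy\xi}\varphi(y)\,dy$, and put $\|\varphi\|_W=\|\hat\varphi\|_{L^1}$.

\begin{lemma}
Let $\varphi$ be real and bounded with $\|\varphi'\|_W+\|\varphi''\|_W<\infty$, and let $\mu(\xi)$ be Lipschitz. Then, in operator norm on $L^2$,
\begin{equation}\label{A1}
\|[\mu,\varphi]\|\le\|\mu'\|_{L^\infty}\|\varphi'\|_W,\qquad\|[i\mu,\varphi]-\varphi'\mu'\|\le\|\mu''\|_{L^\infty}\|\varphi''\|_W .
\end{equation}
If $\mu$ is odd, $0\le\mu(\xi)\le\xi$ for $\xi\ge0$, and $G=\frac i2(\varphi\mu+\mu\varphi)$, then
\begin{equation}\label{A2}
\big|\ip{[D,G]f}f-\ip{|\mu|f}{\varphi'f}\big|\le\|\varphi''\|_W\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
On the Fourier side, $[i\mu,\varphi]$ has kernel $\frac{\mu(\xi)-\mu(\xi')}{\xi-\xi'}\widehat{\varphi'}(\xi-\xi')$. Taylor's formula and Young's inequality give \eqref{A1}. The operators $[D,G]$ and $\frac12(\varphi'|\mu|+|\mu|\varphi')$ have kernels
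\[
\frac{|\xi|-|\xi'|}{\xi-\xi'}\,\frac{\mu(\xi)+\mu(\xi')}2\,\widehat{\varphi'}(\xi-\xi')\qquad\text{and}\qquad\frac{|\mu(\xi)|+|\mu(\xi')|}2\,\widehat{\varphi'}(\xi-\xi').
\]
These agree when $\xi\xi'>0$. Otherwise $|\mu(\xi)|+|\mu(\xi')|\le|\xi-\xi'|$, so each is bounded by $\frac12|\widehat{\varphi''}(\xi-\xi')|$. This proves \eqref{A2}.
\end{proof}

We use the following from \cite[Appendix D]{KLR}. For $s\ge\frac12$, data in $H^s$ generate a unique maximal solution in $C_tH^s$. It conserves $M$ and $E$, and it continues as long as its $\Hh$ norm stays bounded. For $s>\frac12$ it depends continuously on the data. The next lemma is the usual argument of Yudovich, as used in \cite{GG}.

\begin{lemma}\label{stab}
{\rm(i)} Given $R,\ell,\delta>0$, there is $\delta'>0$ with the following property. Two solutions on an interval of length at most $\ell$, bounded by $R$ in $\Hh$ and $\delta'$-close in $L^2$ at one time, are $\delta$-close in $L^2$ at all times.

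{\rm(ii)} Let $u\in C(I;\Hh)$ be a solution on a compact interval, and let $u^n$ be $H^2$ solutions with $u^n(t_1)\to u(t_1)$ in $\Hh$ for some $t_1\in I$. Then for large $n$ the $u^n$ exist on $I$ and are uniformly bounded in $\Hh$, and $u^n(t)\to u(t)$ in $\Hh$ for each $t\in I$.
\end{lemma}

\begin{proof}
(i) Let $X=\|u-v\|^2$ for the two solutions $u,v$. H\"older's inequality and the bound $\|f\|_{L^q}\le C\sqrt q\,\|f\|_{\Hh}$ give, for all $q\ge2$,
\[
|\dot X|\lesssim\int(|u|^2+|v|^2)|u-v|^2\lesssim\big(\|u\|_{L^{4q}}^2+\|v\|_{L^{4q}}^2\big)\|u-v\|_{L^4}^{2/q}X^{1-1/q}\le C_R\,q\,X^{1-1/q}.
\]
So $X(t_1)\le4^{-q}$ implies $X(t)\le2^{-q}$ for $|t-t_1|\le(4C_R)^{-1}$. Since $q$ is arbitrary, finitely many iterations prove the claim.

(ii) As long as $\|u^n-u\|\le\delta$, \eqref{GN} gives
\[
\|D^{1/2}u^n\|^2=2E(u^n)+\tfrac12\|u^n\|_{L^4}^4\le C+C\delta^2\|D^{1/2}u^n\|^2 .
\]
For small $\delta$ this bounds $u^n$ in $\Hh$. By (i) and a continuity argument, $u^n$ exists on $I$ for large $n$, and $u^n(t)\to u(t)$ in $L^2$, hence in $L^4$. Conservation of energy then gives $\|D^{1/2}u^n(t)\|\to\|D^{1/2}u(t)\|$, so the convergence holds in $\Hh$.
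\end{proof}

\section{Linearized operators around the ground state}\label{appB}

We quote the following facts from \cite{FL} and \cite[Section 4 and Appendix A]{KLR}.
\begin{itemize}
\item $E(f)\ge0=E(Q)$ whenever $M(f)=M(Q)$.
\item $\ker L_+=\R Q'$, $L_-\ge0$, and $\ker L_-=\R Q$.
\item The equation $L_-S=\Lambda Q$ has a real even solution. Both $g=Q$ and $g=S$ lie in every $H^n$ and satisfy $|g|+|\Lambda g|\lesssim(1+y^2)^{-1}$.
\end{itemize}
Subtracting a multiple of $Q$, we take $\ip SQ=0$. Then $2e_1=\ip{L_-S}S>0$. Differentiating the ground state equation along its scaling gives $L_+\Lambda Q=-Q$.

\begin{lemma}
The functions $Q$ and $S$ belong to $\mathcal X$, and \eqref{coer} holds.
\end{lemma}

\begin{proof}
Let $\mathcal X_j$ be the set of $g$ with $(y\partial)^ig\in H^n$ for all $i\le j$ and all $n$. The multiplier $(D+1)^{-1}$ preserves $\mathcal X_j$, because every $(\xi\partial_\xi)^i(1+|\xi|)^{-1}$ is bounded. Also, $yQ$ is bounded with all its derivatives, since $(yQ)'=L_-S+\frac12Q$.

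If $Q,g\in\mathcal X_j$, then $Q^2g\in\mathcal X_{j+1}$. Indeed, in Leibniz's formula for $(y\partial)^{j+1}(Q^2g)$, a term with all derivatives on one factor still contains an undifferentiated $Q$, which absorbs one power of $y$. Induction on $j$ in $Q=(D+1)^{-1}Q^3$ gives $Q\in\mathcal X$. The same induction in $S=(D+1)^{-1}(Q^2S+\Lambda Q)$ gives $S\in\mathcal X$.

Since $Q$ minimizes $E$ at fixed mass, $L_+\ge0$ on $Q^\perp$. If a real $f\perp Q$ has $\ip{L_+f}f=0$, then $L_+f\in\R Q$, so $f\in\operatorname{span}\{\Lambda Q,Q'\}$. If moreover $f\perp S,Q'$, then $f=0$. As $L_->0$ on $Q^\perp$, we conclude that $\ip{Lf}f>0$ for every $f\ne0$ with $\Scal(f)=0$.

If \eqref{coer} failed, there would be $f_n$ with $\ip{(D+1)f_n}{f_n}=1$ and $\ip{Lf_n}{f_n}+n\Scal(f_n)\le1/n$. A weak limit $f$ in $\Hh$ would satisfy $\Scal(f)=0$ and $\ip{Q^2(2f+\bar f)}f\ge1$. Then $f\ne0$ and $\ip{Lf}f\le0$, a contradiction.
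\end{proof}

\end{document}
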